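# Sliding and averaging: a short proof of the Akopyan–Karasev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akopyan and Karasev proved that the pieces of a convex partition of a convex body $B$ contain homothetic copies of $B$ whose ratios sum to at least 1, provided the partition is inductive or planar. We prove both cases by one short induction, which constructs the copies by averaging two positions of $B$. The only theorem used is the separation of two convex sets by a hyperplane. For generalized Voronoi partitions we also prove a stronger statement by an explicit formula, without induction.

## 1. The theorem and what is new

A *convex body* is a compact convex set with nonempty interior. A *partition* of a convex set is a finite family of closed convex sets, called *cells*, whose union is that set and whose interiors are pairwise disjoint.

Following [AK], a partition $V_1,\dots,V_k$ of $\mathbb R^d$ is *inductive* if $k=1$, or if for every $i$ there is an inductive partition $(W_j)_{j\ne i}$ of $\mathbb R^d$ with $W_j\supseteq V_j$ for all $j\neq i$.

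A *copy* of a convex body $B$ is a set $x+tB$ with $t\ge0$, and $t$ is its *ratio*. In particular, a point is a copy of ratio 0. For a nonempty convex set $C$, let $r_B(C)$ be the supremum of the ratios of the copies of $B$ contained in $C$.

**Theorem 1** (Akopyan–Karasev [AK, Theorems 2.3 and 4.2]). *Let $C_1,\dots,C_k$ be a partition of a convex body $B\subset\mathbb R^d$ into nonempty cells. Suppose that either*

*(a) $C_i=V_i\cap B$ for an inductive partition $V_1,\dots,V_k$ of $\mathbb R^d$, or*

*(b) $d=2$.*

*Then $\sum_i r_B(C_i)\ge1$.*

### Previous work

Kadets [Ka] proved this inequality for arbitrary convex coverings of a Euclidean ball. For coverings by planks it is Bang's affine plank conjecture [Ban], which Ball [Bal] proved for centrally symmetric $B$; see [AP] for a recent short proof. A. Bezdek and K. Bezdek [BB] proved that $\max_i r_B(C_i)\ge 1/k$ for partitions by successive hyperplane cuts. Ambrus [Am] proved the inequality for coverings that satisfy a symmetry condition on contact points and normals.

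The only proof of Theorem 1 that I know of is the original one. Later papers, such as [Be] and [BY], quote the result. That proof has three parts.

1. The inradius of an intersection of translates is shown to be concave in the translations [AK, Lemmas 2.4 and 2.5]. This uses Helly's theorem, a classification of polyhedra defined by at most $d+1$ inequalities, induction on the dimension, and a passage to the limit from polytopes.
2. The sum of inradii is bounded, by induction on $k$, on the boundary of the $d$-dimensional set of admissible translations. A further argument shows that this set is not a half-space.
3. In the plane, a partition of $B$ is extended to $\mathbb R^2$ by drawing rays from $\partial B$ and repeatedly erasing parts of them at the nearest crossing [AK, Lemma 4.1].

### What is new

We keep Akopyan and Karasev's idea of translating until a cell disappears, and their idea of extending planar partitions. The proof is simplified as follows.

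- Part 1 is replaced by a one-line inclusion, (1) below. We average the copies themselves, so the induction needs no properties of the inradius function.
- Part 2 is reduced to taking the two endpoints of an interval. The same induction serves for (a) and (b).
- Part 3 is replaced by one formula, (2) below, which extends a partition across a straight line. No crossings have to be ordered and no regions have to be counted.

Section 2 is the complete proof of (a), and Section 3 completes (b). The remaining sections are supplements. Section 4 covers the variant for inductive coverings. Section 5 proves a strengthening for generalized Voronoi partitions that I have not found in the literature.

## 2. Sliding and averaging

**Proposition 2.** *Let $V_1,\dots,V_k$ be a partition of $\mathbb R^d$ and let $B$ be a convex body. Suppose that the partition is inductive, or that $d=2$ and $B$ is a polygon. Then one can choose a copy of $B$ in each nonempty set $V_j\cap B$ so that the ratios sum to 1.*

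**Proof.** We use induction on $k$, for all $B$ at once. For $k=1$, take $B$ itself. Let $k\ge2$.

*Case 1: some $V_i\cap B$ has empty interior.* There is a partition $(W_j)_{j\ne i}$ of $\mathbb R^d$ that satisfies the hypothesis and has $W_j\supseteq V_j\cap B$. For inductive partitions this holds by definition. For a polygon, apply Lemma 3 below to the partition $(V_j\cap B)_{j\ne i}$ of $B$.

By induction, the sets $W_j\cap B$ contain copies with total ratio 1. Let $Q\subseteq W_j\cap B$ be one of positive ratio. For every $l\ne j$, the closed set $Q\cap V_l$ has empty interior, since it lies in $V_i\cap B$ if $l=i$ and in $W_j\cap W_l$ otherwise. Thus $V_j$ contains a dense subset of $Q$, and so $Q\subseteq V_j$. Keep the copies of positive ratio, and choose a point in each remaining nonempty $V_j\cap B$.

*Case 2: every $V_j\cap B$ has nonempty interior.* Let $u$ be a normal vector of a hyperplane separating $V_1$ from $V_2$, and put
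$$I=\{s\in\mathbb R:\ B+su\text{ meets every }V_j\}.$$
This set is closed and contains a neighbourhood of 0. It is bounded, because for large $|s|$ the body $B+su$ lies strictly on one side of the hyperplane. Let $a=\min I<0<b=\max I$.

Both $B+au$ and $B+bu$ fall under Case 1, since otherwise they could be moved slightly further and still meet every cell. Hence for every $j$ there are copies
$$P_j\subseteq V_j\cap(B+au),\qquad Q_j\subseteq V_j\cap(B+bu),$$
of ratios $p_j$ and $q_j$, with $\sum p_j=\sum q_j=1$. Choose $\lambda\in(0,1)$ with $\lambda a+(1-\lambda)b=0$. Since $V_j$ and $B$ are convex,
$$\lambda P_j+(1-\lambda)Q_j\subseteq V_j\cap B. \tag{1}$$
The left side is a copy of $B$ of ratio $\lambda p_j+(1-\lambda)q_j$, and these ratios sum to 1. ∎

This proves Theorem 1(a), with no use of Lemma 3.

## 3. The plane

**Lemma 3.** *Every partition $C_1,\dots,C_k$ of a convex polygon $P$ extends to a partition $V_1,\dots,V_k$ of $\mathbb R^2$ with $V_j\cap P=C_j$.*

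**Proof.** Cells with empty interior can be set aside and left unchanged, since the other cells already cover $P$. Write $P$ as an intersection of finitely many half-planes and drop them one at a time. In suitable coordinates, each step asks us to extend a partition of $K\cap\{y\le0\}$ to $K$, where $K$ is a closed convex set whose interior meets the $x$-axis.

Any two cells are separated by a line. This line is not the $x$-axis, because both cells have interior points below the axis. So the traces of two cells on the axis share at most one point. Number the cells so that those whose traces have positive length are $C_1,\dots,C_m$, from left to right. Their traces $E_1,\dots,E_m$ divide the interval $K\cap\{y=0\}$ at points $a_1<\dots<a_{m-1}$.

For $j<m$, a line separating $C_j$ from $C_{j+1}$ crosses the axis at $a_j$. Hence there is a function $f_j(x,y)=x-a_j-c_jy$ with $f_j\le0$ on $C_j$ and $f_j\ge0$ on $C_{j+1}$. Cut the upper part of $K$ along these lines in turn:
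$$D_j=K\cap\{y\ge0,\ f_1\ge0,\ \dots,\ f_{j-1}\ge0,\ f_j\le0\},\qquad 1\le j\le m. \tag{2}$$
Here and below, conditions involving $f_0$ or $f_m$ are omitted. The sets $D_j$ partition $K\cap\{y\ge0\}$, and the trace of $D_j$ on the axis is $E_j$.

Replace $C_j$ by $C_j\cup D_j$ for $j\le m$. It remains to check that this union is convex. Any $p\in C_j$ and $q\in D_j$ lie in the convex set $K\cap\{f_{j-1}\ge0\ge f_j\}$, whose trace on the axis is also $E_j$. So the segment $[p,q]$ meets the axis at a point $w\in E_j=C_j\cap D_j$. Then $[p,w]\subseteq C_j$ and $[w,q]\subseteq D_j$. ∎

**Proof of Theorem 1(b).** Assume $0\in\operatorname{int}B$. Given $0<\theta<1$, choose a convex polygon $P$ with $\theta B\subseteq P\subseteq B$. By Lemma 3 and Proposition 2, the nonempty sets $C_j\cap P$ contain copies $x_j+t_jP$ with $\sum t_j=1$. These contain $x_j+\theta t_jB$, so $\sum r_B(C_j)\ge\theta$. Let $\theta\to1$. ∎

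## 4. Supplement: other forms of the theorem

**Two bodies.** Theorem 1 is sometimes stated as $\sum_i r_L(C_i)\ge r_L(B)$ for an arbitrary convex body $L$; see [Be]. This follows from $r_L(C_i)\ge r_B(C_i)\,r_L(B)$.

**Inductive coverings.** In [AK, Section 5], a covering of $\mathbb R^d$ by closed convex sets $V_1,\dots,V_k$ is called *inductive* if $k=1$, or if for every $i$ there is an inductive covering $(W_j)_{j\ne i}$ with $W_j\subseteq V_j\cup V_i$. Akopyan and Karasev note that their theorem holds for such coverings. So does Proposition 2, with two changes in the proof.

In Case 1, take the covering $(W_j)$ given by the definition. If $Q\subseteq W_j\cap B$ is a copy of positive ratio, then the open set $(\operatorname{int}Q)\setminus V_j$ lies in $V_i\cap B$. It is therefore empty, and $Q\subseteq V_j$.

In Case 2, only the choice of $u$ changes. If some $V_j$ equals $\mathbb R^d$, the conclusion is trivial. Otherwise each $V_j$ lies in a half-space with some outer normal $n_j$. Choose $u$ orthogonal to none of the $n_j$. Since these half-spaces cover the line $\mathbb Ru$, the numbers $\langle n_j,u\rangle$ take both signs. Hence $I$ is bounded, and the rest of the proof applies as written.

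## 5. Supplement: a formula for generalized Voronoi partitions

The principal examples of inductive partitions in [AK] are the *affine*, or generalized Voronoi, partitions
$$V_i=\{x\in\mathbb R^d:\ f_i(x)\ge f_j(x)\text{ for all }j\},$$
where $f_1,\dots,f_k$ are distinct affine functions. For these, even the sliding and the induction are unnecessary, and each cell can be assigned its own shape. The argument selects points by maximizing a sum, in the spirit of Bang's lemma [Ban, Am].

**Theorem 4.** *Let $V_1,\dots,V_k$ be an affine partition and let $A_1,\dots,A_k\subset\mathbb R^d$ be nonempty compact sets. Then for some $i$ the set $V_i\cap(A_1+\dots+A_k)$ contains a translate of $A_i$.*

**Proof.** Let $g_j$ be $f_j$ with its constant term divided by $k$, so that $f_j(a_1+\dots+a_k)=\sum_l g_j(a_l)$. Put
$$M_{lj}=\max_{A_l}\,(g_j-g_l),$$
and choose $i$ with the largest column sum $\sum_l M_{li}$. For each $l\ne i$, fix a point $a_l\in A_l$ attaining $M_{li}$. Let $a_i\in A_i$ be arbitrary; it attains $M_{ii}=0$. Then for every $j$,
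$$(f_j-f_i)(a_1+\dots+a_k)=\sum_l\big[(g_j-g_l)(a_l)-M_{li}\big]\le\sum_lM_{lj}-\sum_lM_{li}\le0.$$
Thus $A_i+\sum_{l\ne i}a_l\subseteq V_i$. ∎

Theorem 4 implies the affine case of Theorem 1, which is [AK, Corollary 3.3]. If $\sum r_B(C_i)<1$, choose $t_i>r_B(C_i)$ with $\sum t_i=1$ and put $A_i=t_iB$. Then $A_1+\dots+A_k=B$, so some $C_i$ contains a translate of $t_iB$, a contradiction.
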